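\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tri}[1]{| \! | \! | {#1} | \! | \! |}
\newcommand{\vr}{\varepsilon}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\numberwithin{equation}{section}

\title{Renorming Banach lattices to display all Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent=0pt
\parskip=3pt

\begin{abstract}
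We show that every Polish group is the group of lattice isometries of an equivalent lattice norm on one fixed AM-space, the space of continuous functions on the Hilbert cube. The isometry groups of renormings of $C[0,1]$ are precisely the Polish groups with a central involution. Moreover, a separable Banach lattice can be renormed to have isometry group $\{\pm 1\} \times G$, for every Polish group $G$, if and only if it contains a copy of $C[0,1]$. The necessity rests on a non-linear criterion for a Banach lattice to contain $C[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Passing to an equivalent norm can change the symmetries of a Banach space drastically. Bellenot \cite{Be} (in the separable case) and Jarosz \cite{Ja} (in general) showed that any real Banach space has a renorming whose only isometries are $\pm I$. Following \cite{FR}, call a topological group \emph{displayable} on $X$ if it is topologically isomorphic to the isometry group of an equivalent norm on $X$, taken with the strong operator topology. Such a group has a central involution (a central element of order $2$), and it is Polish if $X$ is separable.

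Ferenczi and Galego \cite{FG} displayed all countable groups with a central involution on $c_0$, $C[0,1]$, $\ell_p$ and $L_p$. Ferenczi and Rosendal \cite{FR} extended this to closed subgroups of $S_\infty$. For an arbitrary Polish group $G$, they displayed $\{\pm1\} \times G$ on a separable space constructed from $G$. They also asked which groups are displayable on a given space, and what these groups reveal about its isomorphic structure. Some restrictions are known: the group of increasing homeomorphisms of $[0,1]$ has no non-trivial isometric representation on a reflexive space \cite{Meg}, or even on an Asplund space \cite{GM}.

The lattice version of the problem is due to Oikhberg and Tursi. In \cite{OT1} they gave every separable AM-space a lattice norm with trivial group of lattice isometries. In \cite{OT2} they realized each locally compact Polish group as the group of lattice isometries of a renormed $C_0(L)$, with $L$ depending on the group. We show that local compactness is not needed, and that a single AM-space serves for all groups. Let $Q = [0,1]^\N$ be the Hilbert cube.

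\begin{theorem}\label{t:lattice}
Suppose $G$ is a Polish group, and $c > 1$. Then $C(Q)$ has a lattice norm $\tri{\cdot}$, with $\| \cdot \| \leq \tri{\cdot} \leq c \| \cdot \|$, whose group of lattice isometries is topologically isomorphic to $G$. Moreover, if $T$ is any isometry of $(C(Q), \tri{\cdot})$, then $T$ or $-T$ is a lattice isometry.
\end{theorem}

The same method solves the display problem for $C[0,1]$.

\begin{theorem}\label{t:AM}
Suppose $X$ is a separable AM-space with non-separable dual, for instance $X = C[0,1]$. Then a topological group is displayable on $X$ if and only if it is Polish and has a central involution.
\end{theorem}

We then determine all separable Banach lattices which are universal for Polish groups. They turn out to be those which are universal for separable Banach spaces. Let $\U$ be the Urysohn sphere (see Subsection \ref{ss:construction}), and $\Iso(\U)$ its isometry group.

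\begin{theorem}\label{t:characterization}
For a separable Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item $\{\pm1\} \times G$ is displayable on $X$, for every Polish group $G$.
\item $\Iso(\U)$ has a non-trivial bounded representation on a closed subspace of $X$.
\item $X$ has a subspace isomorphic to $C[0,1]$.
\end{enumerate}
\end{theorem}

Here neither the norms in (1) nor the operators in (2) are assumed to respect the order. Pestov \cite{Pes} proved that $\Iso(\U)$ has no non-trivial isometric representation on a reflexive space. Theorem \ref{t:characterization} also rules out many lattices which contain both $c_0$ and $\ell_1$; in particular, it rules out every space with an unconditional basis.

The norm in Theorem \ref{t:lattice} cannot always be an AM-norm (Remark \ref{r:not_AM}), and Theorem \ref{t:characterization} fails for general Banach spaces (Remark \ref{r:Schur}). A non-separable version of Theorem \ref{t:lattice} is given in Remark \ref{r:nonseparable}.

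In Section \ref{s:relations} we describe a Polish group as the group of all homeomorphisms of $Q$ preserving countably many ternary relations. In Section \ref{s:CK} these relations are built into the extreme points of a dual ball, which gives Theorems \ref{t:lattice} and \ref{t:AM}. Section \ref{s:containing} establishes $(3) \Rightarrow (1)$ of Theorem \ref{t:characterization}. For $(2) \Rightarrow (3)$, in Section \ref{s:separating} we introduce ``convexly separating'' maps. We show that every non-trivial bounded representation of $\Iso(\U)$ produces such a map on the positive part of the ball of $c_0$, and that a Banach lattice receiving such a map contains $C[0,1]$.

All scalars are real. Isometries of a Banach space are linear and surjective. A \emph{representation} is a strongly continuous homomorphism into the group of invertible operators; it is \emph{bounded} if its range is norm bounded. We write $\ball(X)$ for the closed unit ball of $X$, and $\ball(X)_+$ for its positive part. A bijection $H$ of a set $K$ \emph{preserves} $R \subset K^3$ if $H \times H \times H$ maps $R$ onto $R$. For background on Banach spaces and lattices, see \cite{AK} and \cite{M-N}.

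\section{Polish groups and ternary relations}\label{s:relations}

Fix a Polish group $G$. The idea of making $G$ act on $Q$ by way of a compact convex set comes from Uspenskij \cite{Us}. Closed relations on compact spaces, including the midpoint relation, are used for coding in \cite{RZ}.

\subsection{The space of Lipschitz functions}

By a theorem of Gao and Kechris \cite{GK}, we can assume that $G$ is the group of all surjective isometries of a complete separable metric space $(M,d)$, with the topology of pointwise convergence. Replacing $d$ by $d/(1+d)$, we also assume $d \leq 1$.

Let $\Lambda$ be the set of $1$-Lipschitz functions $f : M \to [0,1]$. It is convex, and it is compact and metrizable in the pointwise topology. It contains the functions $d_q = d(\cdot,q)$, hence
\begin{equation}\label{eq:distance}
d(p,q) = \max_{f \in \Lambda} |f(p) - f(q)| .
\end{equation}
The formula $gf = f \circ g^{-1}$ defines a faithful, jointly continuous action of $G$ on $\Lambda$ by affine maps. This action preserves the following closed convex subsets of $\Lambda^3$:
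$$
S_1 = \{ (f,f,f) \}, \quad
S_2 = \Big\{ \Big(f,f',\frac{f+f'}2\Big) \Big\}, \quad
S_3 = \{ (f,f',f') : f \leq f' \} .
$$
The next lemma is a variant of the familiar recovery of a metric space from its Lipschitz functions (see \cite{We}).

\begin{lemma}\label{l:recover}
Any homeomorphism $h$ of $\Lambda$ preserving $S_2$ and $S_3$ is given by an element of $G$.
\end{lemma}

\begin{proof}
The map $h$ is an affine order automorphism. Therefore it preserves finite minima, and it fixes $0$ and $\one$, hence all constants. Fix $p \in M$, and let $\lambda(f) = (hf)(p)$.

Let $\vr > 0$. As $\lambda$ is continuous at $0$, there is a non-empty finite set $F \subset M$ so that $\lambda(f) < \vr$ whenever $f$ vanishes on $F$. Thus
$$\min_{q \in F} \lambda(d_q) = \lambda\big(\min_{q \in F} d_q\big) < \vr .$$
Pick $q$ with $\lambda(d_q) < \vr$. For any $f \in \Lambda$,
$$
\tfrac12 f \leq \tfrac12 \big( f(q) \one + d_q \big) \quad \textrm{and} \quad \tfrac12 f(q) \one \leq \tfrac12 ( f + d_q ) .
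$$
Applying $\lambda$, we get $|\lambda(f) - f(q)| < \vr$ for all $f \in \Lambda$.

By \eqref{eq:distance}, the points $q$ corresponding to $\vr = 1/n$ form a Cauchy sequence. Its limit $\gamma(p)$ satisfies $(hf)(p) = f(\gamma(p))$ for all $f$. Since $h$ is onto, \eqref{eq:distance} shows that $\gamma : M \to M$ preserves distances; in particular, $\gamma(M)$ is closed. Since $h$ is injective and sends $\dist(\cdot, \gamma(M))$ to $0$, the map $\gamma$ is onto. So $h$ is given by $\gamma^{-1} \in G$.
\end{proof}

\subsection{Relations on the Hilbert cube}\label{ss:cube}

We shall need relations whose entries stay apart. To obtain them, let $K = \Lambda \times Q$, with $G$ acting on the first coordinate. The set $K$ is affinely homeomorphic to an infinite dimensional compact convex subset of $\ell_2$. By Keller's theorem \cite{Ke}, it is homeomorphic to $Q$.

Fix a countable dense set $D \subset Q$. For $i \in \{1,2,3\}$ and distinct $a_1, a_2, a_3 \in D$, let
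$$
R(i;a_1,a_2,a_3) = \big\{ \big( (f_1,a_1), (f_2,a_2), (f_3,a_3) \big) : (f_1,f_2,f_3) \in S_i \big\} .
$$
These sets form a countable family $\mathcal R$ of closed $G$-invariant subsets of $K^3$.

\begin{lemma}\label{l:relations}
Suppose that either $\Lambda_0 = \Lambda$, or $\Lambda_0 = \{ f \in \Lambda : \sigma f \neq f \}$ for some $\sigma \in G \setminus \{1\}$. Let $L = \Lambda_0 \times Q$.
\begin{enumerate}
\item If a homeomorphism $H$ of $L$ preserves $R \cap L^3$ for every $R \in \mathcal R$, then $H$ is given by an element of $G$.
\item If a net $(g_\alpha) \subset G$ satisfies $g_\alpha t \to t$ for all $t \in L$, then $g_\alpha \to 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Lambda_0$ is open and non-empty; fix $f_0 \in \Lambda_0$. The action is affine, so for any $f \in \Lambda$ there is at most one $s \in [0,1]$ with $(1-s) f + s f_0 \notin \Lambda_0$. This has two consequences. First, as $S_i$ is convex and contains $(f_0,f_0,f_0)$, the set $S_i \cap \Lambda_0^3$ is dense in $S_i$; in particular, $\Lambda_0$ is dense in $\Lambda$. Second, the open set $O = \{ f \in \Lambda : (f+f_0)/2 \in \Lambda_0 \}$ contains $\Lambda \setminus \Lambda_0$.

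(1) The relations with $i = 1$ show that $H(f,a) = (hf,a)$ for $a \in D$, where $h$ does not depend on $a$. By continuity this holds for all $a \in Q$. Thus $h$ is a homeomorphism of $\Lambda_0$ which preserves each $S_i \cap \Lambda_0^3$.

The map $f \mapsto 2 h \big( (f+f_0)/2 \big) - h f_0$ is continuous from $O$ to $\R^M$, and agrees with $h$ on $O \cap \Lambda_0$. So $h$ has a continuous extension to $\Lambda$, and by density the extension takes values in $\Lambda$. The same is true of $h^{-1}$. By density again, the two extensions are mutually inverse, and preserve $S_2$ and $S_3$. Now apply Lemma \ref{l:recover}.

(2) We have $g_\alpha f \to f$ for $f \in \Lambda_0$. Writing $f = 2 \cdot \frac{f+f_0}2 - f_0$, we obtain the same for $f \in O$, hence for all $f \in \Lambda$. In particular, $d(g_\alpha p, p) = (g_\alpha d_p)(p) \to 0$ for every $p \in M$.
\end{proof}

\section{Renormings of spaces of continuous functions}\label{s:CK}

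\subsection{A norm which remembers relations}

To treat Theorems \ref{t:lattice} and \ref{t:AM} together, we work with odd functions. In this subsection $K$ is any compact Hausdorff space, and $\sigma$ is a homeomorphism of $K$ of order $2$. A function $x$ is \emph{odd} if $x \circ \sigma = -x$. Let $C_\sigma(K)$ be the space of continuous odd functions, and let $L = \{ t \in K : \sigma t \neq t \}$.

Consider the evaluations $\delta_t \in C_\sigma(K)^*$. We have $\delta_{\sigma t} = - \delta_t$, and $\delta_t = 0$ for $t \notin L$. If $t \in L$, and $V$ is a neighborhood of $t$ disjoint from $\sigma V$, then there is a norm one $x \in C_\sigma(K)$ which vanishes off $V \cup \sigma V$, is non-negative on $V$, and satisfies $x(t) = 1$. It follows that $t \mapsto \delta_t$ is a weak$^*$ homeomorphism of $L$ onto its image. It also follows that, when $t$ runs over representatives of the $\sigma$-orbits in $L$, the functionals $\delta_t$ are isometrically equivalent to the unit vector basis of an $\ell_1$-space.

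Suppose $R_1, R_2, \ldots$ are closed subsets of $K^3$, preserved by $\sigma$, so that:
\begin{enumerate}[(R1)]
\item The entries of any triple from $R_n$ lie in three distinct $\sigma$-orbits.
\item There is a dense set of $t \in L$ such that, for infinitely many $n$, $t$ is the first entry of a triple from $R_n \cap L^3$.
\end{enumerate}
Given $c > 1$, pick $r \in (1,\infty)$ with $3^{1-1/r} \leq c$. Select distinct vectors $w_n = (w_{n1}, w_{n2}, w_{n3})$ in the unit sphere of $\ell_r^3$, so that $w_{n1} > w_{n2} > w_{n3} > 0$ and $w_n \to w_0 := (1,0,0)$. For $x \in C_\sigma(K)$ set
\begin{equation}\label{eq:norm}
\tri{x} = \max \Big\{ \|x\| , \ \sup_{n \geq 1} \, \sup_{(t_1,t_2,t_3) \in R_n} \Big| \sum_{i=1}^3 w_{ni} x(t_i) \Big| \Big\} .
\end{equation}
By H\"older's inequality, $\| \cdot \| \leq \tri{\cdot} \leq c \| \cdot \|$. Norms made of weighted sums of evaluations also appear in \cite[Section 3]{FR} and \cite{OT2}. Placing all the weights on one strictly convex sphere lets us do without the equicontinuity assumed in \cite{OT2}.

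Clearly, a homeomorphism of $K$ which commutes with $\sigma$ and preserves each $R_n$ induces an isometry of $\tri{\cdot}$. We prove a converse.

\begin{proposition}\label{p:odd}
If $T$ is an isometry of $(C_\sigma(K), \tri{\cdot})$, then there is a homeomorphism $H$ of $L$ so that $(Tx)(t) = x(Ht)$ for all $x \in C_\sigma(K)$ and $t \in L$. It commutes with $\sigma$, and preserves each $R_n \cap L^3$.
\end{proposition}

Put $R_0 = K^3$. Then $\Omega = \cup_{n \geq 0} \{w_n\} \times R_n$ is a compact subset of $\R^3 \times K^3$. For $\omega = \big( (a_i), (t_i) \big) \in \Omega$, let $\nu_\omega = \sum_{i=1}^3 a_i \delta_{t_i}$. Call $\omega$ \emph{regular} if $t_i \in L$ whenever $a_i \neq 0$. Let
$$
W_n = \big\{ \nu_\omega : \omega \in \{w_n\} \times R_n \big\} \subset C_\sigma(K)^*, \qquad W = \cup_{n \geq 0} W_n .
$$
The set $W$ is symmetric and weak$^*$ compact, and the dual unit ball $B$ of $\tri{\cdot}$ is its weak$^*$ closed convex hull. By Milman's theorem, the set $\mathcal E$ of extreme points of $B$ is contained in $W$.

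\begin{lemma}\label{l:extreme}
If $\omega$ is regular, then $\nu_\omega \in \mathcal E$.
\end{lemma}

\begin{proof}
Write $\omega = ((a_i),(t_i))$. Define an odd Borel function $y$ by setting $y(t_i) = - y(\sigma t_i) = a_i^{r-1}$ whenever $a_i \neq 0$, and $y = 0$ elsewhere. Then $\nu_\omega(y) = 1$.

Take any $\omega' = ((a_i'),(t_i')) \in \Omega$. The points $t_i'$ with $a_i' \neq 0$ lie in distinct orbits, so the values of $y$ at these points form a vector of norm at most $1$ in the dual of $\ell_r$. Hence $\sum_i a_i' y(t_i') \leq 1$. Equality forces $y(t_i') = (a_i')^{r-1}$ whenever $a_i' \neq 0$. In this case each such pair $(a_i', t_i')$ is one of the pairs $(a_k,t_k)$. As $\sum_i (a_i')^r = \sum_k a_k^r$, we conclude that $\nu_{\omega'} = \nu_\omega$.

Now suppose $\nu_\omega = (\phi_1 + \phi_2)/2$, with $\phi_1, \phi_2 \in B$. By the compactness of $\Omega$, there are Radon probability measures $P_1, P_2$ on $\Omega$ with $\phi_k = \int \nu_{\omega'} \, dP_k(\omega')$. Let $P = (P_1+P_2)/2$. The Radon measure $\nu_\omega - \int \nu_{\omega'} \, dP(\omega')$ on $K$ annihilates $C_\sigma(K)$. Hence it is $\sigma$-invariant, and annihilates $y$ as well. Thus $\int \sum_i a_i' y(t_i') \, dP(\omega') = 1$. By the preceding paragraph, $\nu_{\omega'} = \nu_\omega$ for $P$-almost every $\omega'$, and so $\phi_1 = \phi_2 = \nu_\omega$.
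\end{proof}

\begin{lemma}\label{l:points}
Let $\mathcal A$ be the set of points of $\mathcal E$ which are not isolated in the norm topology of $\mathcal E$. Then the relative weak$^*$ closure of $\mathcal A$ in $\mathcal E$ equals $\{ \delta_t : t \in L \}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:extreme}, $W_0 \cap \mathcal E = \{ \delta_t : t \in L \}$. This set is relatively weak$^*$ closed in $\mathcal E$, since $W_0$ is weak$^*$ compact.

For each $N$, the $\ell_1$-coordinates of the elements of $W_0 \cup \ldots \cup W_N$ take only finitely many values, so this set is uniformly discrete in norm. Also, $\sup_{\nu \in W_n} \dist(\nu, W_0) \to 0$. Therefore all norm accumulation points of $W$ lie in $W_0$, and $\mathcal A \subset W_0 \cap \mathcal E$.

If $t$ is as in (R2), then Lemma \ref{l:extreme} provides extreme points, different from $\delta_t$, which converge to $\delta_t$ in norm. So $\delta_t \in \mathcal A$ for a dense set of $t \in L$.
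\end{proof}

\begin{proof}[Proof of Proposition \ref{p:odd}]
The operator $T^*$ maps $\mathcal E$ onto itself, and is a homeomorphism for both the norm and the weak$^*$ topology. By Lemma \ref{l:points}, $T^* \delta_t = \delta_{Ht}$ for a homeomorphism $H$ of $L$. As $\delta_{\sigma t} = -\delta_t$, $H$ commutes with $\sigma$.

Suppose $n \geq 1$ and $(t_i) \in R_n \cap L^3$. By Lemma \ref{l:extreme}, $\sum_i w_{ni} \delta_{Ht_i}$ belongs to $\mathcal E \subset W$. So it equals $\sum_i w_{mi} \delta_{s_i}$, for some $m \geq 0$ and $(s_i) \in R_m$. The points $Ht_i$ lie in three distinct orbits in $L$. Comparing the moduli of the coordinates, we see that $m = n$. As the entries of $w_n$ are distinct and positive, it follows that $s_i = Ht_i$ for each $i$. Thus $(Ht_i) \in R_n$. The same argument applies to $T^{-1}$.
\end{proof}

\subsection{Displaying Polish groups}

Return to $G$, $K = \Lambda \times Q$ and $\mathcal R$ from Subsection \ref{ss:cube}. Arrange $\mathcal R$ in a sequence $(R_n)$ in which every member occurs infinitely often. The formula $T_g x = x \circ g^{-1}$ defines a representation of $G$ on $C(K)$.

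\begin{proof}[Proof of Theorem \ref{t:lattice}]
As $K$ is homeomorphic to $Q$, it suffices to renorm $C(K)$. Let $\widetilde K = K \times \{\pm 1\}$ and $\sigma(t,\epsilon) = (t,-\epsilon)$. Identify $x \in C(K)$ with the odd function $(t,\epsilon) \mapsto \epsilon x(t)$. Let $\widetilde R_n$ consist of all triples $((t_i,\epsilon_i))_{i=1}^3$ with $(t_i) \in R_n$ and arbitrary signs. Condition (R1) holds because the $Q$-coordinates of the entries are distinct. Condition (R2) holds because of the relations $R(1;a_1,a_2,a_3)$. The norm \eqref{eq:norm} becomes
$$
\tri{x} = \max \Big\{ \|x\| , \ \sup_{n \geq 1} \, \sup_{(t_1,t_2,t_3) \in R_n} \sum_{i=1}^3 w_{ni} |x(t_i)| \Big\} .
$$
This is a lattice norm, for which every $T_g$ is a lattice isometry.

By Proposition \ref{p:odd}, an arbitrary isometry $T$ is induced by a homeomorphism of $\widetilde K$ which commutes with $\sigma$ and preserves each $\widetilde R_n$. As $K$ is connected, this homeomorphism has the form $(t,\epsilon) \mapsto (Ht, \epsilon_0 \epsilon)$, where $\epsilon_0$ is a constant sign and $H$ preserves each $R_n$. By Lemma \ref{l:relations}(1), $T = \epsilon_0 T_g$ for some $g \in G$. It is a lattice isometry exactly when $\epsilon_0 = 1$.

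Finally, if $T_{g_\alpha} \to I$ strongly, then $g_\alpha t \to t$ for all $t \in K$. By Lemma \ref{l:relations}(2), $g \mapsto T_g$ is a topological isomorphism onto its range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AM}]
The necessity was noted in the Introduction. Suppose $G$ is Polish, and $\sigma \in G$ is a central involution. Let $\sigma$ act on $K$. Then $L = \Lambda_0 \times Q$, where $\Lambda_0 = \{ f : \sigma f \neq f \}$, and $(R_n)$ satisfies (R1) and (R2) for the same reasons as above.

As $\sigma$ is central, each $T_g$ restricts to an isometry of $(C_\sigma(K), \tri{\cdot})$. By Proposition \ref{p:odd} and Lemma \ref{l:relations}(1), there are no other isometries. If $T_{g_\alpha} \to I$ strongly on $C_\sigma(K)$, then $\delta_{g_\alpha t} \to \delta_t$ weak$^*$, and so $g_\alpha t \to t$, for all $t \in L$. By Lemma \ref{l:relations}(2), $G$ is displayable on $C_\sigma(K)$.

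It remains to see that $C_\sigma(K)$ is isomorphic to $X$. Both are separable Grothendieck $G$-spaces, that is, subspaces of spaces of continuous functions defined by relations of the form $x(s) = \lambda x(t)$. For $X$, this is Kakutani's representation theorem. By Benyamini's theorem \cite{Ben}, each is isomorphic to $C(S)$ for some compact metric space $S$. Both have non-separable duals (for $C_\sigma(K)$, because $L$ is uncountable), so in both cases $S$ is uncountable. By Milutin's theorem (see \cite[Section 4.4]{AK}), both spaces are isomorphic to $C[0,1]$.
\end{proof}

\begin{remark}\label{r:not_AM}
The circle $\T$ is not the group of lattice isometries of any equivalent AM-norm on $C(Q)$. Suppose it is. An AM-space is normed by its real valued lattice homomorphisms, so the norm has the form $\sup_t m(t) |x(t)|$, with $m(t) = 1/\tri{\delta_t}$. Averaging $\one$ over the group gives a strictly positive fixed function, and after conjugating by a multiplication operator we can assume that $\one$ itself is fixed. The group then comes from a faithful continuous action of $\T$ on $Q$, and $m$ is constant on orbits.

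The non-fixed points form a non-empty open subset of $Q$, so they include two distinct orbits. Find a continuous invariant $\tau : Q \to \R$ which equals $0$ on one of them and $1$ on the other. The homeomorphism $t \mapsto e^{i \tau(t)} \cdot t$ preserves $m$, so it induces a lattice isometry, and must be given by some $\theta \in \T$. Both $\theta$ and $e^i \theta^{-1}$ stabilize non-fixed points, hence have finite order. But $e^i$ has infinite order.
\end{remark}

\begin{remark}\label{r:nonseparable}
In the proof of Theorem \ref{t:lattice}, the separability of $M$ served only to identify $K$ with $Q$. Niemiec \cite{Ni} proved that the isometry groups of complete metric spaces are precisely the Ra\u{\i}kov complete groups. Hence every Ra\u{\i}kov complete group is the group of lattice isometries of a lattice renorming of some $C(K)$. Conversely, the lattice isometries of a Banach lattice form a closed subgroup of its group of metric isometries, so no other groups occur.
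\end{remark}

\section{Renormings of spaces containing $C[0,1]$}\label{s:containing}

\begin{theorem}\label{t:containing}
If a separable Banach space $X$ has a subspace isomorphic to $C[0,1]$, then $\{\pm1\} \times G$ is displayable on $X$ for every Polish group $G$.
\end{theorem}

We have to eliminate the isometries coming from a complement of $C[0,1]$. As in \cite{Ja}, this is done with the help of a finite dimensional summand. We use the summand to create flat faces of prescribed shapes.

\begin{lemma}\label{l:faces}
Suppose $E$ is a Banach space, and $p_n : E \to [0,\infty)$ ($n \in \N$) are continuous sublinear functions. Then $E \oplus \R^2$ has an equivalent norm whose isometries are precisely the maps $\pm (S \oplus I)$, where $S$ is an isometry of $E$ with $p_n \circ S = p_n$ for all $n$.
\end{lemma}

\begin{proof}
Rescaling and adding two terms, assume that $p_n \leq \| \cdot \|$ and $p_1 = p_2 = 0$. Denote the Euclidean norm of $\R^2$ by $|\cdot|$. Let $u_n = (\cos 2^{-n}, \sin 2^{-n})$, and let $v_n$ be a unit vector orthogonal to $u_n$. Choose $\eta_n \in (0,1/4)$, tending to $0$, so that the caps
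$$
\{ u \in \R^2 : |u| \leq 1, \ \epsilon \langle u, u_n \rangle \geq 1 - 2 \eta_n \} \qquad (n \in \N, \ \epsilon = \pm 1)
$$
are pairwise disjoint. For $(e,u) \in E \oplus \R^2$ set $\ell_n(e,u) = \langle u,u_n \rangle/(1-\eta_n)$ and
$$
\Phi(e,u) = \|e\|^2 + |u|^2 + \sup_{n, \epsilon} \big( \eta_n p_n(\epsilon e) + \epsilon \langle u,u_n \rangle - 1 + \eta_n \big)^+ .
$$
The function $\Phi$ is even, convex and continuous. Hence
$$
B = \big\{ z \in E \oplus \R^2 : \Phi(z) \leq 1, \ \sup\nolimits_n |\ell_n(z)| \leq 1 \big\}
$$
is the unit ball of an equivalent norm. The maps in the statement preserve $B$.

Let $F_n = B \cap \{ \ell_n = 1 \}$. If $\|e\|, |u| \leq 1$ and $\ell_n(e,u) = 1$, then $u$ lies in exactly one cap. Consequently, $|\ell_m(e,u)| < 1$ for $m \neq n$, and the supremum in the definition of $\Phi$ equals $\eta_n p_n(e)$. So, with $\rho_n = 1 - (1-\eta_n)^2$,
\begin{equation}\label{eq:face}
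F_n = \big\{ \big( e, (1-\eta_n) u_n + s v_n \big) : \|e\|^2 + \eta_n p_n(e) + s^2 \leq \rho_n \big\} .
\end{equation}

Call a functional $\ell$ \emph{flat} if $\sup_B \ell = 1$, and $B$ contains a non-empty relatively open subset $V$ of the hyperplane $\{\ell = 1\}$. By \eqref{eq:face}, the functionals $\pm \ell_n$ are flat. Suppose $\ell$ is another flat functional. If $z = (e,u) \in V$ and $\Phi(z) < 1$, then $\lim_n |\ell_n(z)| \leq |u| < 1$. As $z$ lies on the boundary of $B$, we must have $|\ell_n(z)| = 1$ for some $n$. By Baire's theorem, the relatively open set $V \cap \{\Phi < 1\}$ is therefore empty, and $\Phi = 1$ on $V$. However, $V$ contains a segment along which $u$ is not constant, and $\Phi$ is strictly convex on such a segment. Thus $\pm \ell_n$ are the only flat functionals.

Now let $T$ be an isometry. Then $T^*$ permutes the functionals $\pm \ell_n$, and leaves invariant their span, which we identify with $\R^2$. Their only accumulation points are $\pm(1,0)$. Replacing $T$ by $-T$ if necessary, assume that $T^*$ fixes $(1,0)$. On $\R^2$, $T^*$ then has a matrix $\left( \begin{smallmatrix} 1 & a \\ 0 & \lambda \end{smallmatrix} \right)$ with bounded integer powers. So $\lambda = \pm 1$, and $a = 0$ if $\lambda = 1$. The case $\lambda = -1$ is impossible, since all flat functionals near $(1,0)$ have positive second coordinate.

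Thus $T^*$ fixes every $\ell_n$. It follows that $T(e,u) = (Se + Au, u)$, with $S$ invertible, and that $T F_n = F_n$. The bounded sets $F_1$ and $F_2$ are centrally symmetric, so $T$ fixes their centers. This gives $Au_1 = Au_2 = 0$, that is, $A = 0$. By \eqref{eq:face}, $S$ maps each of the sets $\{ e : \|e\|^2 + \eta_n p_n(e) \leq \rho_n \}$ onto itself. Taking $n = 1$, we see that $S$ is an isometry. For a unit vector $e$, the number $p_n(e)$ is determined by the largest $t$ with $t^2 + t \eta_n p_n(e) \leq \rho_n$. Hence $p_n \circ S = p_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:containing}]
By Pe{\l}czy\'nski's theorem \cite{Pe}, a separable Banach space containing $C[0,1]$ contains a complemented copy of it. Let $Z = (C(Q), \tri{\cdot})$ be given by Theorem \ref{t:lattice}. By Milutin's theorem, $C[0,1]$ is isomorphic to $Z \oplus \R^2$. So $X$ is isomorphic to $E \oplus \R^2$, where $E = Z \oplus_\infty Y$ for some separable $Y$.

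Let $(y_k^*) \subset Y^*$ separate the points of $Y$. Apply Lemma \ref{l:faces} to the functions which send $(z,y) \in E$ to
$$
\tri{z}, \qquad \|y\|, \qquad \|z^+\|_\infty, \qquad \big( y_k^*(y) \big)^+ \quad (k \in \N) .
$$
An isometry $S$ of $E$ preserving the first two functions has the form $S_1 \oplus S_2$. By Theorem \ref{t:lattice}, $S_1 = \pm T_g$, and the third function excludes the minus sign. The remaining functions force $S_2 = I$. Conversely, each $T_g \oplus I$ preserves all these functions. So the isometries of the new norm are the maps $\pm (T_g \oplus I \oplus I)$, and they form a group topologically isomorphic to $\{\pm1\} \times G$.
\end{proof}

\section{Convexly separating maps}\label{s:separating}

\subsection{Definition and construction}\label{ss:construction}

\begin{definition}\label{d:separating}
Let $M$ be a metric space of diameter at most $1$, and $X$ a Banach space. A bounded uniformly continuous map $\Psi : M \to X$ is \emph{convexly separating} if there exists $\kappa > 0$ so that
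$$
\dist \big( \conv \Psi(P_0), \conv \Psi(P_1) \big) \geq \kappa
$$
whenever $P_0, P_1 \subset M$ are non-empty sets with $\dist(P_0,P_1) = 1$.
\end{definition}

Recall that the Urysohn sphere $\U$ is a complete separable metric space of diameter $1$, with the following two properties. It contains an isometric copy of every separable metric space of diameter at most $1$, and any isometry between its finite subsets extends to an element of $\Iso(\U)$. The group $\Iso(\U)$ is Polish in the topology of pointwise convergence.

\begin{proposition}\label{p:Urysohn}
Suppose $\Iso(\U)$ has a non-trivial bounded representation $\pi$ on a Banach space $V$. Then every separable metric space of diameter at most $1$ admits a convexly separating map into $V$.
\end{proposition}

\begin{proof}
The conclusion is not affected by renorming, so assume that $\pi$ acts by isometries. Fix a unit vector $v$ which is not fixed by $\pi$.

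\emph{Step 1: extending $\pi$ to embeddings.} Any isometric embedding $\iota : \U \to \U$ is the pointwise limit of a sequence $(g_n) \subset \Iso(\U)$. Then $g_n^{-1} g_m \to 1$ as $n,m \to \infty$. Hence $\pi(g_n)$ converges strongly to a norm preserving operator $\pi(\iota)$, which does not depend on the sequence. Clearly $\pi(g \iota g') = \pi(g) \pi(\iota) \pi(g')$ for $g, g' \in \Iso(\U)$. For any $\vr > 0$ there are a finite set $F \subset \U$ and $\delta > 0$ so that
\begin{equation}\label{eq:uc}
\max_{a \in F} d(\iota a, \iota' a) < \delta \quad \Longrightarrow \quad \| \pi(\iota) v - \pi(\iota') v \| \leq \vr .
\end{equation}
Indeed, for surjective $\iota, \iota'$ this is the continuity of $\pi$ at $1$, and the general case follows by passing to the limit.

Suppose two finite families of embeddings satisfy $d(\iota_k a, \iota_l b) = d(\iota_k' a, \iota_l' b)$ for all $k,l$ and all $a,b \in \U$. For any finite $F \subset \U$, there is $g \in \Iso(\U)$ so that $g \iota_k = \iota_k'$ on $F$ for every $k$. By \eqref{eq:uc},
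\begin{equation}\label{eq:type}
\Big\| \sum_k \alpha_k \pi(\iota_k) v \Big\| = \Big\| \sum_k \alpha_k \pi(\iota_k') v \Big\| \quad \textrm{for all scalars } \alpha_k .
\end{equation}

\emph{Step 2: canonical maps.} Let $N$ be a separable metric space of diameter at most $1$. Give $\U \times N$ the maximum metric, fix an isometric embedding $e : \U \times N \to \U$, and set
$$\Psi_N(p) = \pi \big( e(\cdot,p) \big) v \qquad (p \in N).$$
By \eqref{eq:type}, the norm of $\sum_k \alpha_k \Psi_N(p_k)$ depends only on the scalars $\alpha_k$ and the distances $d(p_k,p_l)$, and not on $N$ or $e$. In particular,
$$\| \Psi_N(p) - \Psi_N(q) \| = \beta(d(p,q))$$
for a fixed function $\beta$ on $[0,1]$. By \eqref{eq:uc}, $\beta(s) \to 0$ as $s \to 0$.

We claim that $\beta(1) > 0$. Let $N = \{p,q\}$ with $d(p,q) = 1$, and put $\iota = e(\cdot,p)$, $\iota' = e(\cdot,q)$. For any $g \in \Iso(\U)$, \eqref{eq:type} applies to the pairs $(\iota,\iota')$ and $(\iota g, \iota')$. If $\beta(1) = 0$, then $\pi(\iota) \pi(g) v = \pi(\iota') v = \pi(\iota) v$. This gives $\pi(g) v = v$ for all $g$, contrary to our choice of $v$.

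\emph{Step 3: separation.} Fix $m \in \N$ so that $\beta \leq \beta(1)/4$ on $[0,1/m]$. Given $(M,d)$, let $\Psi = \Psi_{(M,d/m)}$. This map is bounded and uniformly continuous. Suppose $A, A' \subset M$ are finite sets at distance $1$. Consider convex combinations $y = \sum_{p \in A} \alpha_p \Psi(p)$ and $y' \in \conv \Psi(A')$, and let $\Delta = \|y - y'\|$.

Form a metric space $N_1$ from two copies of $(A,d/m)$ and one copy of $(A',d/m)$, declaring points of different pieces to be at distance $1/m$. The averages of $\Psi_{N_1}$ over the two copies of $A$, with weights $\alpha_p$, are both at distance $\Delta$ from the same average over $A'$. So they are within $2\Delta$ of each other.

Next let $N_2 = A \times \{0, \ldots, m\}$, where the distance between $(p,k)$ and $(q,l)$ is $\max \{ d(p,q), |k-l| \}/m$. Put $y_k = \sum_p \alpha_p \Psi_{N_2}(p,k)$. Two consecutive layers of $N_2$ are isometric to the two copies of $A$ in $N_1$, hence $\|y_k - y_{k+1}\| \leq 2 \Delta$. Each layer has diameter at most $1/m$, hence $\|y_k - \Psi_{N_2}(p,k)\| \leq \beta(1)/4$ for $p \in A$. Therefore,
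$$
\beta(1) = \| \Psi_{N_2}(p,0) - \Psi_{N_2}(p,m) \| \leq \beta(1)/2 + 2 m \Delta .
$$
So Definition \ref{d:separating} holds with $\kappa = \beta(1)/(4m)$.
\end{proof}

The set $\ball(c_0)_+$ is separable and has diameter $1$. Our remaining goal is the following criterion.

\begin{theorem}\label{t:criterion}
If $X$ is a Banach lattice, and there is a convexly separating map $\ball(c_0)_+ \to X$, then $X$ has a subspace isomorphic to $C[0,1]$.
\end{theorem}

\subsection{The dual of a lattice not containing $C[0,1]$}

The next lemma is in the spirit of Lotz and Rosenthal \cite{LR}. We derive it from Rosenthal's theorem \cite{Ro}: if $S$ is compact and metrizable, and the adjoint of an operator $j : C(S) \to X$ has non-separable range, then $j$ is an isomorphism on a subspace isomorphic to $C[0,1]$.

\begin{lemma}\label{l:dual}
Suppose a non-zero separable Banach lattice $X$ contains no copy of $C[0,1]$. Then there are a finite measure $\mu$, with $L_1(\mu)$ separable, and a bounded operator $J : X \to L_1(\mu)$ with the following property. For each $\phi \in X^*$ there is a measurable function $h$ so that
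$$
\| h \, Jx \|_1 \leq \|\phi\| \|x\| \quad \textrm{and} \quad \phi(x) = \int h \, Jx \, d\mu \qquad (x \in X) .
$$
\end{lemma}

\begin{proof}
Let $(x_n)$ be dense in $\ball(X)$, and put $u = \sum_n 2^{-n} |x_n|$. The ideal generated by $u$, with the order unit norm, is an AM-space with unit. Its closed sublattice generated by $u$ and the $x_n$ is separable, so it can be identified with $C(S)$, for a compact metrizable $S$. The inclusion $j : C(S) \to X$ is a lattice homomorphism with dense range.

By Rosenthal's theorem, there are $\phi_n \in \ball(X^*)$ so that $(j^* \phi_n)$ is norm dense in $j^* \ball(X^*)$. Let $\phi_0 = \sum_n 2^{-n} |\phi_n|$ and $\mu = j^* \phi_0$. Then every measure in $j^* X^*$ is absolutely continuous with respect to $\mu$. For $f \in C(S)$ we have $\|f\|_1 = \phi_0(|jf|) \leq \|jf\|$. So $jf \mapsto f$ extends to a contraction $J : X \to L_1(\mu)$.

Given $\phi$, let $h$ be the density of $j^* \phi$. For $f \in C(S)$, we have $\phi(jf) = \int hf \, d\mu$ and
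$$
\| hf \|_1 = |j^* \phi|(|f|) \leq |\phi|(|jf|) \leq \|\phi\| \|jf\| .
$$
For a general $x \in X$, find $f_n \in C(S)$ so that $jf_n \to x$ in norm and $f_n \to Jx$ almost everywhere. Then $(hf_n)$ is Cauchy in $L_1(\mu)$, and its limit must be $h \, Jx$. Both assertions follow.
\end{proof}

\subsection{Limits of interlacing families}

Let $[\N]^k$ be the set of increasing $k$-tuples $s = (s_1 < \ldots < s_k)$. We say that $s$ and $t$ \emph{interlace} if $s_1 < t_1 < s_2 < \ldots < s_k < t_k$. Fix a free ultrafilter on $\N$, and write $\lim_s$ for the iterated limit $\lim_{s_1} \ldots \lim_{s_k}$ along it. This is itself the limit along an ultrafilter on $[\N]^k$, which contains the sets $\{ s : s_1 \geq n \}$.

The lemma below combines two known arguments. One is Kalton's use of interlacing tuples \cite{Ka07}, together with the stability of $L_1$ \cite{KM}. The other is the projection argument of Bukhvalov and Lozanovskii \cite{BL}. What matters for us is that $z$ does not depend on $h$.

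\begin{lemma}\label{l:limit}
For any bounded map $F : [\N]^k \to L_1(\mu)$, there exists $z \in L_1(\mu)$ with the following property. Suppose $h$ is measurable, $\|h F(s)\|_1 \leq 1$ for all $s$, and $\|hF(s) - hF(t)\|_1 \leq \vr$ whenever $s$ and $t$ interlace. Then
$$
\|hz\|_1 \leq 1 \quad \textrm{and} \quad \lim_s \| hz - hF(s) \|_1 \leq \vr .
$$
\end{lemma}

\begin{proof}
Let $P$ be the band projection of $L_1(\mu)^{**}$ onto $L_1(\mu)$. It is contractive, and commutes with multiplication by bounded functions. Let $z = P \big( \mathrm{w}^*\textrm{-}\lim_t F(t) \big)$. We claim that
\begin{equation}\label{eq:lsc}
\| hz - f \|_1 \leq \lim_t \| hF(t) - f \|_1 \qquad (f \in L_1(\mu)) .
\end{equation}
For bounded $h$, this follows from the properties of $P$ and the weak$^*$ lower semicontinuity of the norm. In general, multiply $h$ and $f$ by the indicator of $\{|h| \leq n\}$, and let $n \to \infty$.

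Taking $f = 0$ in \eqref{eq:lsc} gives $\|hz\|_1 \leq 1$. Taking $f = hF(s)$, we see that it remains to prove
\begin{equation}\label{eq:stable}
\lim_s \lim_t \| hF(s) - hF(t) \|_1 \leq \vr .
\end{equation}
For $f \in L_1(\mu)$, set $\Theta f(\cdot,a) = \one_{\{a \leq f\}} - \one_{\{a \leq 0\}}$, where $a \in \R$. This defines a map of $L_1(\mu)$ into the Hilbert space $L_2(\mu \otimes da)$, with $\Theta 0 = 0$ and $\|\Theta f - \Theta f'\|^2 = \|f - f'\|_1$. The vectors $\xi(s) = \Theta(hF(s))$ are bounded, and
$$
\| hF(s) - hF(t) \|_1 = \|\xi(s)\|^2 + \|\xi(t)\|^2 - 2 \langle \xi(s), \xi(t) \rangle .
$$
Take the iterated limit of this expression in all $2k$ variables, in any order obtained by shuffling $s_1, \ldots, s_k$ with $t_1, \ldots, t_k$. Each single limit replaces one factor of the inner product by its weak limit in one variable. So, whatever the shuffle, the result is
$$2 \lim_s \|\xi(s)\|^2 - 2 \big\| \mathrm{w}\textrm{-}\lim_s \xi(s) \big\|^2 .$$
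For the order $s_1, t_1, \ldots, s_k, t_k$ only interlacing pairs matter, so this number is at most $\vr$. The order $s_1, \ldots, s_k, t_1, \ldots, t_k$ now gives \eqref{eq:stable}.
\end{proof}

\subsection{Finding $C[0,1]$}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Let $\Psi : \ball(c_0)_+ \to X$ be convexly separating, with constant $\kappa$. By scaling, assume that its range lies in $\ball(X)$. Passing to the closed sublattice generated by this range, assume that $X$ is separable. Suppose $X$ contains no copy of $C[0,1]$, and take $\mu$ and $J$ from Lemma \ref{l:dual}. Find $k \in \N$ so that $\|\Psi(p) - \Psi(q)\| \leq \kappa/4$ whenever $\|p - q\| \leq 1/k$.

\emph{Step 1: a function for each branch of a tree.} Index the coordinates of $c_0$ by the non-empty finite sequences of $0$'s and $1$'s. For $b \in \{0,1\}^\N$, denote by $b|n$ its initial segment of length $n$. For $s \in [\N]^k$, let
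$$
p_b(s) = \frac1k \sum_{i=1}^k \one_{\{ b|1, \, b|2, \, \ldots, \, b|s_i \}} \in \ball(c_0)_+ .
$$
If $s$ and $t$ interlace, then $\|p_b(s) - p_b(t)\| \leq 1/k$. On the other hand, $p_b(s)$ equals $1$ at $b|s_1$, hence
\begin{equation}\label{eq:far}
\| p_b(s) - p_{b'}(t) \| = 1 \ \textrm{ for all } t, \ \textrm{ provided } b|s_1 \neq b'|s_1 .
\end{equation}
Let $z_b \in L_1(\mu)$ be the function given by Lemma \ref{l:limit} for $F(s) = J \Psi(p_b(s))$. If $\phi \in \ball(X^*)$, and $h$ corresponds to $\phi$ as in Lemma \ref{l:dual}, then for every $b$,
\begin{equation}\label{eq:zb}
\| h z_b \|_1 \leq 1 \quad \textrm{and} \quad \Big| \int h z_b \, d\mu - \lim_s \phi \big( \Psi(p_b(s)) \big) \Big| \leq \frac\kappa4 .
\end{equation}

\emph{Step 2: two sets of branches.} There exist disjoint non-empty countable sets $B_0, B_1 \subset \{0,1\}^\N$ so that $\{z_b : b \in B_0\}$ and $\{z_b : b \in B_1\}$ have the same closure in $L_1(\mu)$. Indeed, fix a countable base of $L_1(\mu)$. Discard $b$ if $z_b$ lies in a basic open set which contains $z_{b'}$ for only countably many $b'$. Only countably many branches are discarded. If a basic open set contains $z_b$ for one remaining branch $b$, then it does so for uncountably many. Going through such basic sets in turn, choose two new remaining branches for each, and put one in $B_0$ and the other in $B_1$.

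Enumerate $B_0 \cup B_1$ as $b_1, b_2, \ldots$, without repetitions. Find $n_j$ so that $b_j|n_j \neq b_l|n_j$ for all $l < j$. For $i = 0,1$, let
$$
P_i = \{ p_{b_j}(s) : b_j \in B_i, \ s \in [\N]^k, \ s_1 \geq n_j \} .
$$
Applying \eqref{eq:far} with $b$ being the later of two branches, we see that $\dist(P_0,P_1) = 1$. By the Hahn-Banach Theorem, there is $\phi \in \ball(X^*)$ so that
$$\phi(\Psi(p)) - \phi(\Psi(q)) \geq \kappa \qquad (p \in P_1, \ q \in P_0).$$
Let $h$ correspond to this $\phi$. By \eqref{eq:zb},
\begin{equation}\label{eq:gap}
\| h z_b - h z_{b'} \|_1 \geq \kappa/2 \qquad (b \in B_1, \ b' \in B_0) .
\end{equation}

\emph{Step 3: a contradiction.} Let $\gamma = \sup \{ \|h z_b\|_1 : b \in B_0 \cup B_1 \}$; by \eqref{eq:zb}, $\gamma \leq 1$. Take $b \in B_i$. By Step 2, there are $b^{(n)} \in B_{1-i}$ so that $z_{b^{(n)}} \to z_b$ almost everywhere. Put $f = h z_b$ and $f_n = h z_{b^{(n)}}$. The functions $|f_n| - |f_n - f|$ are dominated by $|f|$, and converge to $|f|$ almost everywhere. Hence, by \eqref{eq:gap},
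$$
\| h z_b \|_1 = \lim_n \big( \|f_n\|_1 - \|f_n - f\|_1 \big) \leq \gamma - \kappa/2 .
$$
As $b \in B_0 \cup B_1$ was arbitrary, $\gamma \leq \gamma - \kappa/2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:characterization}]
For $(1) \Rightarrow (2)$, take $G = \Iso(\U)$. For $(2) \Rightarrow (3)$, combine Proposition \ref{p:Urysohn} and Theorem \ref{t:criterion}. Finally, $(3) \Rightarrow (1)$ follows from Theorem \ref{t:containing}.
\end{proof}

\begin{remark}\label{r:Schur}
Theorem \ref{t:characterization} needs the lattice structure: there is a separable Banach space which satisfies (1) and has the Schur property, so that it does not even contain $c_0$.

Let $(U,d)$ be the unbounded Urysohn space. Give it the metric $\rho = (d/(1+d))^{1/2}$, and add a base point $*$ at distance $1$ from all other points. Let $E$ be the Lipschitz-free space over $(U \cup \{*\}, \rho)$, and $\delta$ the canonical isometric embedding into $E$, with $\delta(*) = 0$. Since $\rho$ is the square root of a bounded metric, $E$ has the Schur property \cite[Theorem 4.6]{Ka04}. We show that $E \oplus \R^2$ satisfies (1).

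By Melleray's theorem \cite{Mel}, any Polish group $G$ is topologically isomorphic to the group of those isometries of $U$ which map some closed set $F$ onto itself. Let $C_F$ be the closed convex hull of $\delta(F \cup \{*\})$. Its strongly exposed points lie in the closed set $\delta(F \cup \{*\})$. Conversely, let $p \in F \cup \{*\}$. The map $\delta(q) \mapsto \rho(p,q)$ extends to a continuous affine function on $E$, which vanishes at $\delta(p)$ and dominates $\| \cdot - \delta(p) \|$ on $C_F$. So $\delta(p)$ is strongly exposed. The same applies to $C_U$.

Therefore the isometries of $E$ preserving both $C_U$ and $C_F$ are exactly those induced by $G$, and the strong operator topology on them is the topology of $G$. They are also exactly the isometries which preserve the Minkowski functionals of all the sets $C_U + \frac1n \ball(E)$ and $C_F + \frac1n \ball(E)$. By Lemma \ref{l:faces}, $\{\pm1\} \times G$ is displayable on $E \oplus \R^2$.
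\end{remark}

\end{document}
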